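\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\PM}{{\mathcal P}{\mathcal M}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\e}{{\varepsilon}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Linear extensions and complete metrizability]
{Simultaneous linear extensions of partial (pseudo)metrics and complete metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a metrizable space admits a continuous linear operator extending
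all continuous pseudometrics defined on its nonempty closed subsets if and only
if it is completely metrizable. Neither the pseudometrics nor their domains are
assumed bounded. The operator can be chosen regular and positive, and so as to
preserve metrics, admissible metrics and complete admissible metrics. We also
answer in the negative a question of Tymchatyn and Zarichnyi on the pointwise
continuity of such operators.
\end{abstract}

\maketitle

\section{Introduction}

Bessaga \cite{be} asked whether metrics can be extended from a closed subset by
a linear operator, as functions are in Dugundji's theorem \cite{du}. Such
operators were found by Banakh \cite{ba}, Pikhurko \cite{pi} and Zarichnyi
\cite{za}. Banakh and Bessaga \cite{bb} gave one that applies to unbounded
pseudometrics and is pointwise continuous. Ishiki \cite{is} constructed an
extension map that is isometric for the supremum distance and preserves complete
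admissible metrics. In all these results the subset is fixed.

Variable domains were treated by K\"unzi and Shapiro \cite{ks} for functions and
by Tymchatyn and Zarichnyi \cite{tz} for pseudometrics. The main theorem of
\cite{tz} gives, for a compact metrizable space, a regular linear operator that
extends all partial (pseudo)metrics and is continuous in the Vietoris topology
on their graphs. Compactness was later replaced by completeness together with
boundedness: see \cite{kstz} for functions, \cite{st} for metrics, and
\cite{bbst} for a positively homogeneous operator on uniformly continuous
metrics. The strongest result known to us is that of Banakh, Stasyuk, Tymchatyn
and Zarichnyi \cite{bstz}. For a bounded complete metric space, their regular
linear operator extends \emph{bounded} partial functions of two variables and
preserves pseudometrics, metrics and admissible metrics. It is continuous from
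the Hausdorff distance between graphs to uniform convergence on compact
sets.\footnote{The statements of \cite{st,bstz} are recalled without the full
texts at hand. No proof below depends on them.}

The main result of this paper (Theorems \ref{t:main} and \ref{t:char})
determines the exact scope of the theorem of \cite{tz}: \emph{a metrizable space
has a continuous linear operator extending all partial pseudometrics if and only
if it is completely metrizable.} The existence part improves on \cite{bstz} in
three respects. The operator acts on all continuous partial functions, bounded
or not. It is continuous for a convergence that is implied by Hausdorff
convergence of graphs and also by Vietoris convergence of graphs. Finally, it
preserves complete admissible metrics. The necessity part assumes neither
regularity nor positivity.

The method used for necessity has two more consequences. Completeness cannot be
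dropped even for bounded pseudometrics (Theorem \ref{t:bounded}), and Question
7.2 of \cite{tz} has a negative answer for every compactum of dimension at least
two (Theorem \ref{t:point}).

We keep the integral formula of \cite{za,bb,tz}. To integrate unbounded
functions we need selections with compact ranges, and we need them on a
hyperspace that is not metrizable in general. They are constructed directly in
Section \ref{s:sel}.

\section{Preliminaries}

Throughout, $X$ is a metrizable space with at least two points. A metric is
\emph{admissible} if it generates the topology. We fix an admissible metric
$d\le1$ on $X$, not necessarily complete. (Truncating a metric at $1$ does not
affect any convergence considered below.) We write $O_\e(A)$ for the open
$\e$-neighborhood of $A$ and $d_H$ for the Hausdorff distance. The interval
$I=[0,1)$ carries the Lebesgue measure $m$, and $\N=\{1,2,\dots\}$. Probability
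and expectation are denoted by $\PP$ and $\mathbb E$.

Let $\exp X$ be the set of all nonempty \emph{closed} subsets of $X$. We give it
the \emph{proximal topology}, generated by the sets
$$V^-=\{A\mid A\cap V\ne\emptyset\}\quad\text{and}\quad
\{A\mid O_\e(A)\subset V\text{ for some }\e>0\},$$
where $V\subset X$ is open. The functions $(A,x)\mapsto d(x,A)$,
$A\mapsto\diam A$, and $A\mapsto\sup f(A)$ for bounded Lipschitz $f$, are
continuous. In each case one semicontinuity comes from the sets $V^-$ and the
other from the neighborhoods $\{A'\mid A'\subset O_\e(A)\}$ of $A$.

Let $C(A\times A)$ be the space of all continuous real functions on $A\times A$,
and $\PM(A)$ the cone of pseudometrics in it. Put
$$\C=\bigcup_{A\in\exp X}C(A\times A),\qquad \PM=\bigcup_{A\in\exp X}\PM(A).$$
The set of bounded members of $\PM$ is denoted by $\PM^*$. For
$\varrho\in C(A\times A)$ we write $\dom\varrho=A$ and
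$\|\varrho\|=\sup|\varrho|\in[0,\infty]$.

An \emph{extension operator} on $\C$, $\PM$ or $\PM^*$ assigns to each $\varrho$
an extension $u(\varrho)\in C(X\times X)$, required to be a pseudometric in the
last two cases. It is \emph{regular} if it preserves $\|\cdot\|$. It is
\emph{linear} if it is linear for each fixed domain; on a cone this means
additive and positively homogeneous.

Let $(\varrho_\nu)$ be a net in $\C$ with domains $A_\nu$, and let
$\varrho\in\C$ have domain $A$. We write $\varrho_\nu\to\varrho$ if
\begin{itemize}
\item[(C1)] $A_\nu\to A$ in $\exp X$;
\item[(C2)] for all $a,b\in A$ and $\e>0$ there is a neighborhood $W$ of $(a,b)$
in $X\times X$ such that eventually $|\varrho_\nu-\varrho(a,b)|<\e$ on
$W\cap(A_\nu\times A_\nu)$.
\end{itemize}
An extension operator $u$ is \emph{continuous} if $\varrho_\nu\to\varrho$
implies that $u(\varrho_\nu)$ tends to $u(\varrho)$ uniformly on compact sets.

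\begin{lemma}\label{l:graph}
If the graphs of $\varrho_\nu$ converge to the graph of $\varrho$ in
$X\times X\times\R$, either in the Hausdorff distance or in the Vietoris
topology, then $\varrho_\nu\to\varrho$.
\end{lemma}

\begin{proof}
In the first case $d_H(A_\nu,A)\to0$, which gives (C1), and (C2) follows from
the continuity of $\varrho$ at $(a,b)$.

In the second case, (C1) follows by using the open sets $V\times V\times\R$ and
$O_\e(A)\times O_\e(A)\times\R$. For (C2), take a closed neighborhood $W$ of
$(a,b)$ such that $|\varrho-\varrho(a,b)|<\e$ on $W\cap(A\times A)$. The graph
of $\varrho$ misses the closed set $W\times\{t\mid|t-\varrho(a,b)|\ge\e\}$, and
so eventually does the graph of $\varrho_\nu$.
\end{proof}

In the negative results we assume much less than continuity. We call $u$
\emph{weakly continuous} if $u(\varrho_n)\to u(\varrho)$ pointwise for every
sequence whose graphs converge to that of $\varrho$ in \emph{both} senses of
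Lemma \ref{l:graph}.

\section{A selection theorem for the hyperspace}\label{s:sel}

In Sections \ref{s:sel}--\ref{s:met} the space $X$ is completely metrizable, and
$e$ is a complete admissible metric on $X$ with $d\le e\le1$.

Let $Z$ be an open subset of $\exp X$ or of $\exp X\times X$. For $z=A$ or
$z=(A,x)$ put $A_z=A$. A \emph{random selection} on $Z$, over a probability
space $\Omega$, is a family of measurable maps $\xi(z)\colon\Omega\to A_z$ such
that for every $z\in Z$:
\begin{itemize}
\item[(S1)] there is a compact set $K\subset A_z$ such that, for each $\e>0$, we
have $\xi(z')(\Omega)\subset O_\e(K)$ for all $z'$ in a neighborhood of $z$;
\item[(S2)] $\PP\{d(\xi(z'),\xi(z))\ge\e\}\to0$ as $z'\to z$, for each $\e>0$.
\end{itemize}
In particular $\xi(z)(\Omega)\subset K$.

Partitions of unity are always continuous and locally finite, and $\supp$
denotes the closed support. Given a partition of unity $\{\lambda_j\}_{j\in J}$
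on some space, order $J$ linearly and define $j(z,t)$, for $t\in I$, to be the
index $j$ with
$$\sum_{i<j}\lambda_i(z)\le t<\sum_{i\le j}\lambda_i(z).$$
We call this the \emph{index map} of the partition; it is the device of
\cite[Proposition 2]{bb}. The index $j(z,t)$ belongs to the finite set
$J(z)=\{j\mid z\in\supp\lambda_j\}$. Local finiteness and continuity give
\begin{equation}\label{e:index}
J(z')\subset J(z)\ \text{ for $z'$ near $z$},\qquad
\lim_{z'\to z}m\{t\mid j(z',t)\ne j(z,t)\}=0.
\end{equation}

\begin{lemma}\label{l:glue}
Let $\{\lambda_j\}$ be a partition of unity on $Z$. For each $j$, let $\xi_j$ be
a random selection over $\Omega$ on an open set containing $\supp\lambda_j$.
Then $\xi(z)(t,\omega)=\xi_{j(z,t)}(z)(\omega)$ defines a random selection on
$Z$ over $I\times\Omega$.
\end{lemma}

\begin{proof}
By \eqref{e:index}, only the finitely many $\xi_j$ with $j\in J(z)$ are used
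near $z$. The union of their compact sets at $z$ satisfies (S1). Condition (S2)
follows from (S2) for these $\xi_j$ and the second part of \eqref{e:index}.
\end{proof}

The next lemma takes the place of paracompactness of the hyperspace. Its two
steps, telescoping and Mather's truncation, are known devices; see
\cite[Section 2]{dy}.

\begin{lemma}\label{l:pu}
Let a nonempty open set $V\subset X$ be the union of open sets $W_j$, $j\in J$.
There is a partition of unity $\{\lambda_j\}$ on $V^-$ with
$\supp\lambda_j\subset W_j^-$.
\end{lemma}

\begin{proof}
Well-order $J$ and put $f_j(x)=d(x,X\setminus W_j)$, where $d(x,\emptyset)=1$.
Let $g_{<j}(A)$, $g_{\le j}(A)$ and $g(A)$ be the suprema of $f_i(a)$ over
$a\in A$ and over $i<j$, $i\le j$ and $i\in J$ respectively, with
$\sup\emptyset=0$. Each is the supremum over $A$ of a bounded $1$-Lipschitz
function, so it is continuous in $A$. Also $g>0$ on $V^-$.

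Since $g_{<j}=\sup_{i<j}g_{\le i}$, transfinite induction gives
$\sum_{i\le j}(g_{\le i}-g_{<i})=g_{\le j}$. Hence the continuous nonnegative
functions $\kappa_j=(g_{\le j}-g_{<j})/g$ have sum $1$ on $V^-$. If
$\kappa_j(A)>0$, then $A\in W_j^-$.

Let $\kappa=\max_j\kappa_j>0$. Given $A\in V^-$, there is a finite set
$J_0\subset J$ such that
$$1-\sum_{j\in J_0}\kappa_j<\tfrac12\max_{j\in J_0}\kappa_j$$
at $A$, and therefore near $A$. There $\kappa=\max_{j\in J_0}\kappa_j$ is
continuous, and $\kappa_j<\kappa/2$ for $j\notin J_0$. Thus the functions
$\max\{0,\kappa_j-\kappa/2\}$ form a locally finite family of continuous
functions with positive sum. Their supports lie in
$\{\kappa_j\ge\kappa/2\}\subset W_j^-$. It remains to divide them by their sum.
\end{proof}

The following is a randomized form of the successive choices used in
\cite{ch,ehm} to select points in strongly zero-dimensional spaces.

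\begin{thm}\label{t:sel}
For every nonempty open $V\subset X$ there is a random selection $\eta_V$ on
$V^-$, over $I^\N$, all of whose values lie in $V$.
\end{thm}

\begin{proof}
For nonempty open $U$ and $n\in\N$, apply Lemma \ref{l:pu} to the cover of $U$
by all nonempty open sets $W$ with $\overline W\subset U$ and
$\diam_eW\le2^{-n}$. We obtain a partition of unity $\{\lambda^{U,n}_W\}$ on
$U^-$, with index map $j^{U,n}$.

A \emph{chain} for $A\in V^-$ is a finite or infinite sequence
$V_0=V,V_1,V_2,\dots$ such that $A\in\supp\lambda^{V_{k-1},k}_{V_k}$ for
$k\ge1$. All its terms meet $A$. There are finitely many chains of each finite
length, and each can be prolonged. As $e$ is complete, the terms of an infinite
chain have exactly one common point, and it lies in $A\cap V$. This point
depends continuously on the chain, and the infinite chains form a compact space
in the product topology. So these points form a compact set $K\subset A\cap V$.

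For $t=(t_k)\in I^\N$ define a chain by $V_k=j^{V_{k-1},k}(A,t_k)$, and let
$\eta_V(A)(t)$ be its point. The map $\eta_V(A)$ is a uniform limit of
measurable maps with finitely many values, so it is measurable.

Fix $A$ and $n$. Apply \eqref{e:index} to the finitely many partitions that
occur in the chains $V_0,\dots,V_n$ for $A$. By induction on the length, for
$A'$ near $A$ every chain $V_0,\dots,V_n$ for $A'$ is a chain for $A$. Its last
term then meets $K$, so all values of $\eta_V(A')$ are within $2^{-n}$ of $K$.
This proves (S1). Again by \eqref{e:index}, the probability that $t$ produces
different chains $V_0,\dots,V_n$ for $A$ and $A'$ tends to $0$ as $A'\to A$.
Outside this event $d(\eta_V(A'),\eta_V(A))\le2^{-n}$. This proves (S2).
\end{proof}

\section{Construction}

A \emph{random retraction} is a random selection $r$ on $\exp X\times X$ such
that $r(A,x)\equiv x$ whenever $x\in A$.

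\begin{prop}\label{p:xi}
There is a random retraction $\xi$ such that
\begin{equation}\label{e:near}
d(x,\xi(A,x)(\omega))\le2d(x,A)\quad\text{for all }A,\ x,\ \omega.
\end{equation}
\end{prop}

\begin{proof}
The metrizable space $X\times(0,\infty)$ is covered by the open sets
$$G_{y,s}=\{(x,t)\mid t+d(x,y)<s<2t-d(x,y)\},\qquad y\in X,\ s>0.$$
Take a partition of unity with supports in these sets. Pull it back to the open
set $Z=\{(A,x)\mid x\notin A\}$ by the map $(A,x)\mapsto(x,d(x,A))$. If
$(x,d(x,A))\in G_{y,s}$, then the ball $O_s(y)$ meets $A$ and lies in
$O_{2d(x,A)}(x)$. So Lemma \ref{l:glue}, applied to the selections
$(A,x)\mapsto\eta_{O_s(y)}(A)$, gives a random selection $\xi$ on $Z$ satisfying
\eqref{e:near}.

For $x\in A$ put $\xi(A,x)\equiv x$. At such a pair (S1), with $K=\{x\}$, and
(S2) follow from the estimate $d(x,\xi(A',x'))\le d(x,x')+2d(x',A')$.
\end{proof}

Given a random retraction $r$ and $\varrho\in\C$ with domain $A$, put
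\begin{equation}\label{e:u}
u_r(\varrho)(x,y)=\E\varrho\bigl(r(A,x),r(A,y)\bigr),\qquad x,y\in X.
\end{equation}
By (S1) the integrand is measurable and bounded.

\begin{prop}\label{p:cont}
The function $u_r(\varrho)$ is continuous. If $\varrho_\nu\to\varrho$, then
$u_r(\varrho_\nu)\to u_r(\varrho)$ uniformly on compact sets.
\end{prop}

\begin{proof}
Fix $x,y\in X$ and $\e>0$. Let $K\subset A$ be a compact set satisfying (S1) at
both $(A,x)$ and $(A,y)$, and let $M=\max_{K\times K}|\varrho|$. By (C2), the
set $K\times K$ is covered by finitely many open sets on each of which $\varrho$
and, eventually, $\varrho_\nu$ differ from a common constant by less than
$\e/2$. A Lebesgue number argument gives $\delta>0$ such that eventually
$$|\varrho_\nu(a',b')-\varrho(a,b)|<\e$$
for all $a,b\in K$ and $a',b'\in A_\nu$ with $d(a,a')<\delta$ and
$d(b,b')<\delta$.

For large $\nu$ and $(x',y')$ near $(x,y)$, the maps $r(A_\nu,x')$ and
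$r(A_\nu,y')$ take all their values in $O_\delta(K)$, by (C1) and (S1). Thus the
integrand defining $u_r(\varrho_\nu)(x',y')$ is bounded by $M+\e$. By (S2) we
may also assume that, outside an event of probability less than $\e/(2M+\e)$,
these maps are at distance less than $\delta$ from $r(A,x)$ and $r(A,y)$
respectively. Hence
$$|u_r(\varrho_\nu)(x',y')-u_r(\varrho)(x,y)|<2\e.$$
For the constant net this is the first assertion. In general it follows that
eventually $|u_r(\varrho_\nu)-u_r(\varrho)|<4\e$ on a neighborhood of $(x,y)$.
A compact set is covered by finitely many such neighborhoods.
\end{proof}

\begin{thm}\label{t:op}
For every random retraction $r$, the map $u=u_r\colon\C\to C(X\times X)$ is a
continuous regular linear extension operator with $u(\PM)\subset\PM(X)$. Its
restriction to each $C(A\times A)$
\begin{itemize}
\item[(a)] is positive and preserves constants;
\item[(b)] is continuous for the compact-open topologies;
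\item[(c)] preserves pointwise convergence of uniformly bounded sequences.
\end{itemize}
\end{thm}

\begin{proof}
Continuity is Proposition \ref{p:cont}, and (c) is the bounded convergence
theorem. For (b) it suffices to show that $\bigcup_{x\in L}r(A,x)(\Omega)$ is
relatively compact in $A$ for each compact $L\subset X$. Let
$a_n\in r(A,x_n)(\Omega)$ with $x_n\in L$. We may assume that $x_n\to x$. Then
$d(a_n,K)\to0$ for the compact set $K$ given by (S1) at $(A,x)$, so $(a_n)$ has
a convergent subsequence. The other assertions are immediate from \eqref{e:u}.
\end{proof}

\section{Operators preserving metrics}\label{s:met}

To separate the points outside $A$, we send them with positive probability to
one of two distinct points of $A$. This adapts to variable domains the use of
two base points, and of a series of separating operators, in \cite{pi,bb}.

\begin{lemma}\label{l:pair}
There are random selections $\alpha_0,\alpha_1$ on $\exp X$, over the same
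space, such that $\alpha_0(A)$ and $\alpha_1(A)$ differ everywhere whenever
$|A|\ge2$.
\end{lemma}

\begin{proof}
On the open set $Z=\{A\mid\diam A>0\}$ take a partition of unity
$\{\theta_n\}_{n\in\N}$ with $\supp\theta_n\subset\{A\mid\diam A>2^{-n}\}$,
pulled back from $(0,\infty)$. With the notation of the proof of Theorem
\ref{t:sel}, the nonzero products $\theta_n\lambda^{X,n}_W$ form a partition of
unity on $Z$. A set $A$ in the support of such a product meets both $W$ and
$X\setminus\overline W$.

Apply Lemma \ref{l:glue} twice with the same index map: to the selections
$\eta_W$ to get $\alpha_0$, and to the selections
$\eta_{X\setminus\overline W}$ to get $\alpha_1$. Finally put
$\alpha_i(\{a\})\equiv a$. Conditions (S1) and (S2) hold at $\{a\}$ because all
sets near $\{a\}$ lie in $O_\e(a)$.
\end{proof}

\begin{lemma}\label{l:bit}
There are random variables $\chi(x)$, $x\in X$, each uniformly distributed on
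$\{0,1\}$, such that
$$\PP\{\chi(x)\ne\chi(y)\}\ge\tfrac12e(x,y),\qquad
\lim_{y\to x}\PP\{\chi(x)\ne\chi(y)\}=0.$$
\end{lemma}

\begin{proof}
Let $j_n$ be the index map of a partition of unity on $X$ whose supports have
$e$-diameter less than $2^{-n}$. Let $J$ be the union of the index sets. Choose
independently $n\in\N$ with probability $2^{-n}$, a uniform $t\in I$, and
$c\in\{0,1\}^J$ with independent uniform coordinates. Put $\chi(x)=c(j_n(x,t))$.
Then
$$\PP\{\chi(x)\ne\chi(y)\}
=\frac12\sum_{n}2^{-n}m\{t\mid j_n(x,t)\ne j_n(y,t)\}.$$
The limit follows from \eqref{e:index}. The measure on the right is $1$ whenever
$2^{-n}\le e(x,y)$, and the sum of these numbers $2^{-n}$ is at least $e(x,y)$.
\end{proof}

\begin{thm}\label{t:main}
Let $X$ be completely metrizable. There exists a continuous regular linear
extension operator $u\colon\C\to C(X\times X)$ with $u(\PM)\subset\PM(X)$ that
has properties {\rm(a)--(c)} and the following one. If $|\dom\varrho|\ge2$ and
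$\varrho$ is a metric, an admissible metric, or a complete admissible metric,
then so is $u(\varrho)$.
\end{thm}

\begin{proof}
On a product of probability spaces take, independently, $\xi$ from Proposition
\ref{p:xi}, the pair $(\alpha_0,\alpha_1)$, the family $\chi$, and a uniform
$\tau\in I$. Define
$$r(A,x)=\begin{cases}\alpha_{\chi(x)}(A),&\text{if }\tau<d(x,A)/2,\\
\xi(A,x),&\text{otherwise.}\end{cases}$$
The union of the compact sets for $\xi,\alpha_0,\alpha_1$ satisfies (S1) for
$r$. The probability that different ones of these three are used at $(A',x')$
and at $(A,x)$ tends to $0$ as $(A',x')\to(A,x)$, and this gives (S2). So $r$ is
a random retraction, and Theorem \ref{t:op} applies to $u=u_r$.

Let $\varrho$ be a continuous metric on $A$, where $|A|\ge2$. Put
$\sigma=u(\varrho)$ and $c=\E\varrho(\alpha_0(A),\alpha_1(A))>0$. The event
$\tau\ge1/2$ gives
\begin{equation}\label{e:low1}
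\sigma(x,y)\ge\tfrac12\,\E\varrho(\xi(A,x),\xi(A,y)).
\end{equation}
Suppose that $d(y,A)\le d(x,A)$. For fixed $\tau<d(y,A)/2$, the mean of the
integrand in \eqref{e:u} is $c\,\PP\{\chi(x)\ne\chi(y)\}$. For
$d(y,A)/2\le\tau<d(x,A)/2$ it is
$$\tfrac12\,\E\bigl[\varrho(\alpha_0(A),\xi(A,y))
+\varrho(\alpha_1(A),\xi(A,y))\bigr]\ge c/2.$$
Therefore, for all $x,y\in X$,
\begin{equation}\label{e:low2}
\sigma(x,y)\ge\frac c4\Bigl(\min\{d(x,A),d(y,A)\}\,e(x,y)+|d(x,A)-d(y,A)|\Bigr).
\end{equation}
If $\sigma(x,y)=0$, then by \eqref{e:low2} either $x=y$ or both points lie in
$A$, where $\sigma=\varrho$. So $\sigma$ is a metric.

Let $\varrho$ be admissible, and let $\sigma(x_n,x)\to0$. By \eqref{e:low2} we
have $d(x_n,A)\to d(x,A)$, and also $e(x_n,x)\to0$ if $x\notin A$. If $x\in A$,
then by \eqref{e:low1} there are values $a_n$ of $\xi(A,x_n)$ with
$\varrho(a_n,x)\to0$. Hence $a_n\to x$, and $x_n\to x$ by \eqref{e:near}. Since
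$\sigma$ is continuous, it is admissible.

Let $\varrho$ be complete and admissible. It suffices to prove that $(x_n)$
converges whenever $\sum_n\sigma(x_n,x_{n+1})<\infty$. By \eqref{e:low2} the
numbers $d(x_n,A)$ have a limit. If the limit is positive, then $(x_n)$ is
$e$-Cauchy by \eqref{e:low2}, and so converges. Suppose that the limit is $0$.
By \eqref{e:low1} and monotone convergence, there is an $\omega$ for which the
points $a_n=\xi(A,x_n)(\omega)$ satisfy $\sum_n\varrho(a_n,a_{n+1})<\infty$.
They converge to some $a\in A$, and $x_n\to a$ by \eqref{e:near}.
\end{proof}

By Lemma \ref{l:graph}, Theorems 4.6 and 5.1 of \cite{tz} follow by taking $X$
compact. As observed there, linearity forces the restriction
$|\dom\varrho|\ge2$.

\section{Non-complete case}\label{s:non}

Van Mill, Pelant and Pol \cite{mpp} proved that a metrizable space with a
Vietoris continuous selection for its closed sets is completely metrizable. The
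case of the rationals goes back to \cite{ehm}, and Gutev \cite{gu} treated
compact-valued selections. We borrow from this line of work the idea of building
a closed discrete set by adding finitely many points at a time. An operator on
pseudometrics, however, does not come with a selection and need not be monotone.
Our first step is to extract signed measures from it.

Let $u\colon\PM^*\to\PM(X)$ be a weakly continuous linear extension operator,
and fix distinct points $x,p,q\in X$. Let $C\in\exp X$ miss $p$ and $q$, and put
$A=C\cup\{p,q\}$. For a clopen subset $B$ of $A$ let
$\delta_B(a,b)=|\mathbf 1_B(a)-\mathbf 1_B(b)|$, a pseudometric on $A$. If
$\emptyset\ne B\ne A$, put
$$h(B)=u(\delta_B)(x,a)-u(\delta_B)(x,b),\qquad a\in A\setminus B,\ b\in B.$$
By the triangle inequality this number does not depend on $a$ and $b$, and
$|h(B)|\le1$. For clopen subsets $R$ of $C$ define
$$\mu_C(R)=h(R\cup\{q\})-h(\{q\}).$$
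Since $u$ is an extension operator, $\mu_{\{x\}}(\{x\})=2$.

\begin{lemma}\label{l:mu}
The function $\mu_C$ is finitely additive and has total variation at most $4$.
If $P,R$ are disjoint nonempty clopen subsets of $C$ and $\mu_C(R)\ne0$, then
$$u(\delta_P+\delta_{P\cup R})(x,p)>0.$$
\end{lemma}

\begin{proof}
Let $R$ be clopen in $C$, let $Q=\{q\}$, and let $P$ be any nonempty clopen
subset of $A$ disjoint from $Q\cup R$. With $S=A\setminus(P\cup Q\cup R)$ we
have
$$\delta_P+\delta_Q+\delta_R+\delta_S
=\delta_{P\cup Q}+\delta_{P\cup R}+\delta_{Q\cup R}.$$
Indeed, both sides equal $2$ on pairs from different parts and $0$ on other
pairs. Fix $a\in P$ and apply the additive functional
$\varrho\mapsto u(\varrho)(x,a)-u(\varrho)(x,q)$, which vanishes when
$\varrho(a,q)=0$. We get $-h(P)+h(Q)=-h(P\cup R)+h(Q\cup R)$, that is,
\begin{equation}\label{e:mod}
\mu_C(R)=h(P\cup R)-h(P).
\end{equation}
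For disjoint $R_1,R_2$, add the instances $(P,R)=(\{p\},R_1)$ and
$(\{p\}\cup R_1,R_2)$ of \eqref{e:mod}. This gives
$\mu_C(R_1)+\mu_C(R_2)=\mu_C(R_1\cup R_2)$. Since $|\mu_C(R)|\le2$ for all $R$,
the variation is at most $4$.

Suppose that the last assertion fails. Then $u(\delta_B)(x,p)=0$ for both $B=P$
and $B=P\cup R$. Hence $u(\delta_B)(x,b)=\delta_B(p,b)=1$ for $b\in B$. So
$h(P)=h(P\cup R)=-1$, contrary to \eqref{e:mod}.
\end{proof}

\begin{lemma}\label{l:mucont}
Let $R\ne\emptyset$ and $S$ be disjoint finite subsets of $X\setminus\{p,q\}$.
Let closed sets $R_n,S_n$ tend to $R,S$ in $d_H$, with $S_n=\emptyset$ if
$S=\emptyset$. Then $\mu_{R_n\cup S_n}(R_n)\to\mu_{R\cup S}(R)$.
\end{lemma}

\begin{proof}
For large $n$ the sets $R_n$, $S_n$, $\{p,q\}$ are disjoint. The graphs of the
pseudometrics $\delta_{R_n\cup\{q\}}$ and $\delta_{\{q\}}$ on their union
converge in the Hausdorff distance to the corresponding graphs for $R,S$. The
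limits are finite, so the convergence also holds in the Vietoris topology. Now
use weak continuity.
\end{proof}

Let $F\subset X\setminus\{p,q\}$ be finite, and let $T$ be a nonempty open set
disjoint from $F\cup\{p,q\}$. We call $(F,T)$ a \emph{trap} if
$\mu_{F\cup B}(B)\ne0$ for every $B\in\exp X$ contained in $T$. By Lemma
\ref{l:mucont}, if $a\notin F\cup\{p,q\}$ and $\mu_{F\cup\{a\}}(\{a\})\ne0$,
then $(F,T)$ is a trap for all small open neighborhoods $T$ of $a$. In
particular this holds for $F=\emptyset$ and $a=x$. For a trap $(F,T)$ and
distinct $a,b\in T$, additivity gives
\begin{equation}\label{e:two}
\mu_{F\cup\{a,b\}}(\{a\})+\mu_{F\cup\{a,b\}}(\{b\})\ne0.
\end{equation}

\begin{thm}\label{t:char}
For a metrizable space $X$, each of the following statements implies the other
two:
\begin{enumerate}
\item $X$ is completely metrizable;
\item there is an operator with all the properties in Theorem {\rm\ref{t:main}};
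\item there is a weakly continuous linear extension operator
$u\colon\PM\to\PM(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Theorem \ref{t:main}, and
$(2)\Rightarrow(3)$ follows from Lemma \ref{l:graph}.

$(3)\Rightarrow(1)$. We may assume that $X$ is infinite. Let $\hat X$ be the
completion of $(X,d)$. Fix $x\in X$ and choose $p,q$ as above. We build a tree
whose nodes carry pairs $(F,U)$, where $U$ is open in $\hat X$ and $(F,U\cap X)$
is a trap. The root, at level $0$, carries a pair $(\emptyset,U_0)$ with
$x\in U_0$.

Let $(F,U)$ be at level $n$. Consider all nonempty open sets $U'\subset U$ of
diameter less than $2^{-n}$ such that $(F\cup\{b\},U'\cap X)$ is a trap for some
$b\in U\cap X$. By \eqref{e:two}, their union contains at least one of any two
points of $U\cap X$. So it omits at most one point of $U\cap X$. The family is
closed under passing to nonempty open subsets. By paracompactness it has a
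point-finite subfamily with the same union. For each $U'$ in the subfamily
choose one $b$, and make $(F\cup\{b\},U')$ a child of $(F,U)$.

Let $H_n$ be the union of the sets $U$ at level $n$. These open sets decrease.
We claim that $\bigcap_nH_n\subset X$. Suppose that
$z\in\bigcap_nH_n\setminus X$. The nodes with $z\in U$ form an infinite,
finitely branching tree. By K\"onig's lemma it has a branch $(F_n,U_n)$, where
$F_n=\{b_1,\dots,b_n\}$ and $b_{n+1}\in U_n\setminus U_{n+1}$. The points $b_n$
are distinct and converge to $z$. Thus $C=\{b_n\mid n\in\N\}$ is closed and
discrete in $X$.

The set $R_n=C\setminus F_n$ lies in $U_n$, so $\mu_C(R_n)\ne0$. By Lemma
\ref{l:mu}, the pseudometric
$\sigma_n=\delta_{\{b_n\}}+\delta_{\{b_n\}\cup R_n}$ on $A=C\cup\{p,q\}$
satisfies $c_n=u(\sigma_n)(x,p)>0$. At any pair of points only finitely many
$\sigma_n$ are nonzero, and $A$ is discrete. Hence the series
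$\varrho=\sum_n\sigma_n/c_n$ and all its tails belong to $\PM(A)$. Linearity
gives $u(\varrho)(x,p)\ge k$ for every $k\in\N$. This contradiction proves the
claim.

The set $E_n=(X\cap H_n)\setminus H_{n+1}$ meets each $U$ of level $n$ in at
most one point, so it is closed in $H_n$. By the claim,
$$U_0\setminus X=\bigcup_{n\ge0}(H_n\setminus E_n)\setminus H_{n+1},$$
which is an $F_\sigma$-set in $\hat X$. Now let $x$ vary, and let $O\supset X$
be the union of the resulting sets $U_0$. Passing to a locally finite open
refinement, we see that $O\setminus X$ is a locally finite union of
$F_\sigma$-sets in $O$, hence an $F_\sigma$-set in $O$. So $X$ is a
$G_\delta$-set in $\hat X$ and is completely metrizable.
\end{proof}

This proof used an unbounded pseudometric. For bounded ones we have the
following.

\begin{thm}\label{t:bounded}
If there is a weakly continuous linear extension operator
$u\colon\PM^*\to\PM(X)$, then $X$ contains no closed copy of the rationals.
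Consequently, a coanalytic subset of a Polish space admits such an operator if
and only if it is completely metrizable.
\end{thm}

\begin{proof}
Suppose that $Y=\{y_n\mid n\in\N\}$ is closed in $X$ and has no isolated points.
Take $x\in Y$ and $p,q$ as above. We construct finite sets $F_n$ and
$G_n\ne\emptyset$ in $Y\setminus\{p,q\}$ and numbers $\e_n>0$ with two
properties. The set $D_n=\{y\in Y\mid d(y,G_n)\le\e_n\}$ misses $F_n\cup\{p,q\}$
and, for $n\ge1$, the point $y_n$. Moreover,
\begin{equation}\label{e:mass}
\inf\{\mu_{F_n\cup B}(B)\mid B\in\exp Y,\ d_H(B,G_n)\le\e_n\}>1.
\end{equation}
By Lemma \ref{l:mucont} we can start with $F_0=\emptyset$ and $G_0=\{x\}$.

Given stage $n$ and an integer $k\ge2$, choose disjoint $k$-element sets
$B_g\subset(Y\cap O_{\e_n/2}(g))\setminus\{y_{n+1}\}$ for $g\in G_n$. Let $B$ be
their union. By Lemma \ref{l:mu}, each $B_g$ has a point $b_g$ with
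$|\mu_{F_n\cup B}(\{b_g\})|\le4/k$. Add these points to $F_n$ to form $F_{n+1}$,
and let $G_{n+1}$ be the rest of $B$. If $k$ is large, \eqref{e:mass} gives
$\mu_{F_{n+1}\cup G_{n+1}}(G_{n+1})>1$. Lemma \ref{l:mucont} then provides a
suitable $\e_{n+1}\le\e_n/2$.

The closed sets $D_n$ decrease and have empty intersection. For
$C=\bigcup_nF_n$ we have $C\setminus F_n\subset D_n$ and
$d_H(C\setminus F_n,G_n)\le\e_n$. So $C$ is closed, discrete and totally
bounded, and $\mu_C(C\setminus F_n)>1$ for all $n$. Thus $\mu_C$ is not
countably additive.

On the other hand, let $R\subset C$. The pseudometrics $\delta_{R\cup\{q\}}$ and
$\delta_{\{q\}}$ on $C\cup\{p,q\}$ have totally bounded graphs. These are the
increasing unions of the graphs of the restrictions to $F_n\cup\{p,q\}$, and
hence their limits in both senses. Therefore
$\mu_{F_n}(R\cap F_n)\to\mu_C(R)$. By Nikodym's convergence theorem, a finite
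setwise limit of a sequence of finite signed measures on a $\sigma$-algebra is
countably additive. This is a contradiction.

The last assertion follows from Theorem \ref{t:main} and Hurewicz's theorem
\cite[Section 21.F]{ke}: a coanalytic subset of a Polish space either is Polish
or contains a relatively closed copy of the rationals.
\end{proof}

\begin{ex}\label{ex}
One cannot replace $\PM$ by $\PM^*$ in Theorem \ref{t:char}. Let
$N\subset\{0,1\}^\N$ be an uncountable set that is null for every atomless
finite Borel measure; such sets exist in ZFC \cite{mi}. It contains no Cantor
set, so it is not $F_\sigma$. Hence $X=\{0,1\}^\N\setminus N$, with the usual
metric, is not completely metrizable.

For a nonempty compact $K\subset\{0,1\}^\N$ and $x,\omega\in\{0,1\}^\N$, define
$y=r(K,x,\omega)\in K$ digit by digit. If only one value of $y_n$ continues
$y_1,\dots,y_{n-1}$ within $K$, take that value. Otherwise take $x_n$ if
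$y_i=x_i$ for all $i<n$, and take $\omega_n$ if not. The map $r$ is jointly
continuous, and $r(K,x,\omega)=x$ for $x\in K$.

Let $\omega$ be uniformly distributed. If $x\notin K$, each nonisolated point of
$K$ is attained with probability $0$, since it prescribes infinitely many digits
of $\omega$. So for $A\in\exp X$ and $x\in X$, all atoms of the distribution of
$r(\overline A,x,\cdot)$ lie in $A$. By the choice of $N$, we have
$r(\overline A,x,\omega)\in A$ almost surely. Formula \eqref{e:u} therefore
makes sense for $\varrho\in\PM^*$.

Let the graphs of $\varrho_n\in\PM^*$ tend to that of $\varrho\in\PM^*$ in the
Hausdorff distance, and let $(a_n,b_n)\to(a,b)$ in $X\times X$. By (C2) and
bounded convergence, $u(\varrho_n)(a_n,b_n)\to u(\varrho)(a,b)$. So $u$ is a
weakly continuous regular linear extension operator $\PM^*\to\PM(X)$.
\end{ex}

\section{Pointwise convergence}

Question 7.2 of \cite{tz} asks whether a continuous linear extension operator of
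norm one on $\PM$ can in addition be continuous on each $\PM(A)$ for the
topology of pointwise convergence. The answer is negative, even for sequences.

\begin{thm}\label{t:point}
Suppose that $X$ contains a nonempty compact set $Y$ no nonempty relatively open
subset of which embeds in $\R$. This holds, in particular, if $X$ contains a
compactum of dimension at least $2$. Let $u\colon\PM^*\to\PM(X)$ be a weakly
continuous linear extension operator. Then there are a countable compact set
$A\subset X$, points $x,p\in X$, and $\varrho_n\in\PM(A)$ such that
$\varrho_n\to0$ pointwise and $u(\varrho_n)(x,p)=1$ for all $n$.
\end{thm}

\begin{proof}
Let $L$ be a compactum with $\dim L\ge2$, and let $Y$ be the complement in $L$
of the union of all open subsets of $L$ of dimension at most $1$. By the
countable sum theorem, $Y$ is nonempty and its nonempty relatively open subsets
have dimension at least $2$. This proves the second sentence.

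Take $x\in Y$ and use the notation of Section \ref{s:non}. Let $(F,T)$ be a trap
with $T\cap Y\ne\emptyset$. We claim that both terms of \eqref{e:two} are
nonzero for some distinct $a,b\in T\cap Y$.

Suppose not, and take a compact set $Z\subset T\cap Y$ with nonempty interior in
$Y$. From each two-point subset of $Z$ select the unique point whose term is
nonzero. By Lemma \ref{l:mucont} this is a continuous selection for the subsets
of $Z$ with at most two points. By the theorem of van Mill and Wattel \cite{mw},
a compact Hausdorff space with such a selection is orderable. An orderable
metrizable compactum embeds in $\R$, contrary to the choice of $Y$. The claim is
proved.

Start with a trap $(\emptyset,T_0)$ such that $x\in T_0$. Given a trap
$(F_n,T_n)$ with $T_n\cap Y\ne\emptyset$, take $a,b$ as in the claim. Put
$b_{n+1}=b$ and $F_{n+1}=F_n\cup\{b\}$. By Lemma \ref{l:mucont} there is an open
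neighborhood $T_{n+1}$ of $a$, of diameter less than $2^{-n}$ and with closure
in $T_n$, such that $(F_{n+1},T_{n+1})$ is a trap and
$$\mu_{F_{n+1}\cup B}(\{b_{n+1}\})\ne0
\quad\text{for all $B\in\exp X$ with }B\subset T_{n+1}.$$

The distinct points $b_n\in Y$ converge to a point $z\in\bigcap_nT_n$. Let
$C=\{z\}\cup\{b_n\mid n\in\N\}$ and $A=C\cup\{p,q\}$. Since $C\setminus F_n$ is
closed and lies in $T_n$, we have $\mu_C(\{b_n\})\ne0$ for all $n$. By Lemma
\ref{l:mu}, the pseudometric
$\sigma_n=\delta_{\{b_{n+1}\}}+\delta_{\{b_n,b_{n+1}\}}$ on $A$ satisfies
$c_n=u(\sigma_n)(x,p)>0$. Put $\varrho_n=\sigma_n/c_n$. At each pair of points
of $A$ this sequence is eventually zero.
\end{proof}

\section{Remarks and open questions}

As we recall it, the abstract of \cite{bstz} also asserts pointwise continuity
for each fixed domain. By Theorem \ref{t:point}, already for the square such an
assertion can hold only in a restricted sense, such as property (c) of Theorem
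\ref{t:op}. Theorem \ref{t:point} also applies to some one-dimensional compacta,
for instance the Sierpi\'nski carpet.

\begin{que}
Which one-dimensional compacta admit a continuous linear extension operator on
$\PM$ that is pointwise continuous on every $\PM(A)$?
\end{que}

For bounded pseudometrics, Theorem \ref{t:bounded} settles the coanalytic case,
and Example \ref{ex} shows that the general answer is different.

\begin{que}
Which metrizable spaces admit a weakly continuous linear extension operator on
$\PM^*$?
\end{que}

\end{document}
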